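\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\def\G{{\mathcal G}}
\def\pr{{\mathbb P}}
\def\ex{{\mathbb E}}
\def\bfn{{\bf n}}
\def\ham{{\tt HAM}}
\def\eps{\varepsilon}

\title{Hamiltonicity in the stochastic block model\\ with an arbitrary probability matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stochastic block model with a fixed number of blocks of linear size and an arbitrary symmetric matrix $P=P(n)$ of edge probabilities. We define an explicit deterministic quantity $\Lambda^*$ and prove that the probability of Hamiltonicity tends to $1$ if $\Lambda^*\to0$ and to $0$ if $\Lambda^*\to\infty$. In general this threshold is not the one for minimum degree two. The two agree when the blocks satisfy a connectivity condition and Hall's condition with linear slack, and there we obtain the limiting probability and a hitting time theorem. This extends, and in one boundary case corrects, a theorem of Anastos, Frieze and Gao.
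\end{abstract}

\section{Introduction}

In many random graphs the last obstacle to a Hamilton cycle is a vertex of degree less than two. Koml\'os and Szemer\'edi~\cite{KS} proved this for the Erd\H{o}s--R\'enyi graph. The hitting time version is due to Bollob\'as~\cite{B84} and to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, and Frieze~\cite{Fbip} treated random bipartite graphs. The bibliography~\cite{Fbib} lists many further results.

This paper concerns the {\em stochastic block model} $\G(\bfn,P)$. Here $\bfn=(n_1,\ldots,n_k)$, $n=\sum_i n_i$, and $P$ is a symmetric $k\times k$ matrix with entries in $[0,1]$. The vertex set $V$ is a disjoint union of {\em blocks} $V_i$ with $|V_i|=n_i$. Each pair of distinct vertices $u\in V_i$, $v\in V_j$ is an edge with probability $P_{ij}$, independently of the other pairs.

The closest earlier work is that of Anastos, Frieze and Gao~\cite{AFG}, who found the critical window when $P$ has one value $p$ on the diagonal and one value $q$ off it. They left general matrices open; see also~\cite[Problem 33]{Fbib}. Johansson~\cite{J} proved a hitting time theorem for inhomogeneous random graphs whose normalised matrix has all its nontrivial eigenvalues $o(1)$. He needs no block structure, but for a block model his hypothesis forces the normalised matrix to be asymptotically of rank one. Recent hitting time theorems cover random subgraphs of spectral expanders~\cite{CCIW} and of bipartite Dirac graphs~\cite{W}. In all of these results the threshold is that of minimum degree two. For dense graphs sampled from step-graphons, Belabbas, Chen and Ba\c{s}ar~\cite{BCB} and Chen~\cite{Ch} studied the linear constraints that the block sizes impose on cycle covers.

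We treat every matrix $P$. Its entries may vanish or have unrelated orders of magnitude, and the block sizes may be arbitrarily close to the boundary of the linear constraints. Near that boundary a Hamilton cycle can use only a few edges between certain blocks. The threshold is then found by comparing this allowance with the number of vertices that need such edges.

\section{The main results}

Throughout, $k$ and $\alpha>0$ are fixed, $n_i\ge\alpha n$ for all $i$, and $G\sim\G(\bfn,P)$, where $\bfn$ and $P$ depend on $n$. An event holds {\em a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. We write $\delta(G)$ for the minimum degree and $\ham$ for the class of Hamiltonian graphs.

A pair of vertices $u\in V_i$, $v\in V_j$ has {\em type} $ij=ji$, where $i=j$ is allowed. For a set $S$ of types, let $G_S$ be the spanning subgraph of $G$ formed by the edges with types in $S$. Put
\[
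\phi_i(S)=\sum_{j:\,ij\in S}n_jP_{ij},\qquad \mu_i(S)=n_i(1+\phi_i(S))e^{-\phi_i(S)},\qquad \mu(S)=\sum_i\mu_i(S).
\]
Thus $\mu(S)$ approximates the expected number of vertices of degree at most one in $G_S$. We omit $S$ when it is the set of all types.

A {\em plan} is a vector $x=(x_\tau)$ of nonnegative integers, indexed by the types, such that
\[
2x_{ii}+\sum_{j\ne i}x_{ij}=2n_i\quad\text{for all }i
\]
and the types with $x_\tau>0$ form a connected graph on $[k]$. Counting the edges of each type in a Hamilton cycle gives a plan. Let $S_y=\{\tau:x_\tau>y\}$. The {\em load} of $x$ is
\begin{equation}\label{load}
\Lambda(x)=\max\left\{\max_\tau\frac{x_\tau}{n^2P_\tau},\ \max_{0\le y<\min_i n_i/k}\frac{\mu(S_y)}{1+y}\right\},
\end{equation}
where $y$ is an integer and $0/0=0$. The first term compares the edges that the plan asks for with the edges available. The second compares the number of vertices that need a type outside $S_y$ with the allowance for such types. Let $\Lambda^*$ be the minimum load of a plan.

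\begin{thm}\label{thm:main}
For every $P$,
\[
\lim_{n\to\infty}\pr(G\in\ham)=\begin{cases}1&\text{if }\Lambda^*\to0,\\ 0&\text{if }\Lambda^*\to\infty.\end{cases}
\]
\end{thm}

The gap between the two cases is narrow. Suppose that $\Lambda^*=O(1)$, and add $\omega/n$ to every positive entry of $P$, truncating at $1$, where $\omega\to\infty$ arbitrarily slowly. Then $\Lambda^*\to0$. Indeed, for a plan of bounded load the first term in~\eqref{load} becomes $O(1/\omega)$. Each block meets a type in $S_y$, so each $\phi_i(S_y)$ grows by $\alpha\omega$ or reaches $\alpha n$.

As an example, let $k=3$, $n-2n_1\sim n^\theta$ with $0<\theta<1$, and $n_2\sim n_3$. Take zero diagonal, $P_{23}=1$, $P_{13}=5\log n/n$ and $P_{12}=a\log n/n$ with $a>0$ fixed. The only plan of finite load has $x_{23}=n-2n_1$. So $G$ is a.a.s.\ Hamiltonian if $a>2(1-\theta)$ and a.a.s.\ not Hamiltonian otherwise, although $\delta(G)=\Omega(\log n)$ a.a.s.\ for every $a$.

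The positive half of Theorem~\ref{thm:main} comes from a more precise statement, which also applies inside the critical window. Let $x=x(n)$ be a plan and $T$ a fixed set of types such that
\begin{enumerate}
\item[(B1)] $x_\tau=O(1)$ for $\tau\notin T$;
\item[(B2)] $x_\tau\to\infty$ and $x_\tau=o(n^2P_\tau)$ for $\tau\in T$;
\item[(B3)] $\mu(T)=O(1)$, and $\mu(S_y)=o(y)$ whenever $y\to\infty$ and $y=o(n)$.
\end{enumerate}

\begin{thm}\label{thm:plan}
Assume (B1)--(B3). Then a.a.s.\ $G$ has a Hamilton cycle with plan $x$ if and only if the following holds.
\begin{enumerate}
\item[$(*)$] There is a set $N\subseteq E(G)$, consisting of exactly $x_\tau$ edges of each type $\tau\notin T$, such that $G_T\cup N$ has minimum degree at least two.
\end{enumerate}
\end{thm}

We give three consequences. For a set $H$ of types and $I\subseteq[k]$, let $H(I)$ be the set of $j$ such that $ij\in H$ for some $i\in I$. Consider the following conditions.
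\begin{enumerate}
\item[(H1)] There is a set $H$ of types, with $nP_\tau\to\infty$ for $\tau\in H$, such that every nonempty $I$ with $I\cap H(I)=\emptyset$ satisfies $\sum_{j\in H(I)}n_j-\sum_{i\in I}n_i=\Omega(n)$.
\item[(H2)] The types with $n^2P_\tau\to\infty$ form a connected graph on $[k]$.
\end{enumerate}

\begin{cor}\label{cor:hall}
Assume (H1) and (H2). Then a.a.s.\ $G\in\ham$ if and only if $\delta(G)\ge2$, and $\pr(G\in\ham)=e^{-\mu}+o(1)$.
\end{cor}

Next, let each pair of type $\tau$ arrive after an independent exponential time of rate $a_\tau=a_\tau(n)\ge0$. The graph at time $t$ is a block model with $P_\tau(t)=1-e^{-ta_\tau}$.

\begin{cor}\label{cor:hit}
Suppose that $\mu=1$ at time $t_*$ and that $P(t_*)$ satisfies (H1) and (H2). Then a.a.s.\ the process becomes Hamiltonian at the moment when its minimum degree reaches two.
\end{cor}

Finally we return to the setting of~\cite{AFG}, where $P_{ii}=p$ and $P_{ij}=q$ for $i\ne j$. Let $V_1$ be a largest block, $s=n-2n_1$, and $c_i=pn_i+(n-n_i)q-\log n_i-\log\log n$.

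\begin{cor}\label{cor:pq}
Suppose that $\min_ic_i=O(1)$ and $n^2q\to\infty$. Suppose also that either $np\to\infty$, or $p=O(1/n)$ and $s\ge0$.
\begin{enumerate}
\item[(a)] If $k\le2$ or $|s|+n^2p\to\infty$, then $\pr(G\in\ham)=\exp(-\sum_ie^{-c_i})+o(1)$.
\item[(b)] If $k\ge3$ and $|s|+n^2p=O(1)$, then
\[
\pr(G\in\ham)=\exp(-e^{-c_1})\,\pr(Z\le Y+s)+o(1),
\]
where $Z$ and $Y$ are independent Poisson variables with means $e^{-c_1}$ and $n^2p/8$.
\end{enumerate}
\end{cor}

Theorem 1 of~\cite{AFG}, as stated there, gives the formula in (a) in both cases, so (b) is a correction. To see that one is needed, take $\bfn=(n/2,n/4,n/4)$ and $p=0$. A Hamilton cycle must alternate between $V_1$ and its complement. The result of~\cite{Fbip} therefore gives $\exp(-2e^{-c_1})+o(1)$, whereas the formula in (a) gives $\exp(-e^{-c_1})+o(1)$.

It suffices to prove each result along some subsequence of any given subsequence. We pass to subsequences freely, and take $n$ large.

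\section{Small degrees}

\begin{lemma}\label{lem:deg}
Let $S$ be a set of types.
\begin{enumerate}
\item[(a)] Suppose that $\mu(S)=O(1)$. Then a.a.s.\ $G_S$ has no isolated vertex. Its numbers of vertices of degree one in $V_1,\ldots,V_k$ are asymptotically independent Poisson variables with means $\mu_i(S)$. Its expected number of vertices of degree at most two is $O(\log n)$.
\item[(b)] If $\mu(S)\to\infty$, then a.a.s.\ $G_S$ has at least $\mu(S)/2$ vertices of degree at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi_i$ for $\phi_i(S)$. A vertex of $V_i$ has degree at most $j\le2$ with probability $O((1+\phi_i)^je^{-\phi_i})$. So the blocks with $\phi_i>2\log n$ contribute $o(1)$ to $\mu(S)$ and to all the expected counts. In the other blocks, every relevant entry of $P$ is $O(\log n/n)$. For any fixed number of vertices in these blocks, the probability that all have degree at most one is $1+o(1)$ times the product of their factors $(1+\phi_i)e^{-\phi_i}$. This is because outcomes with an edge between two of them contribute a fraction $O(\log n/n)$.

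Chebyshev's inequality now gives (b). In (a) every $\phi_i$ tends to infinity, so the expected number of isolated vertices is $o(1)$. The Poisson limit follows from the factorial moments, and the last assertion follows from the bound with $j=2$.
\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:plan}}\label{sec:overview}

Condition $(*)$ is necessary, since we may take for $N$ the edges of the cycle with types outside $T$. For sufficiency we first build a small linear forest $L$, that is, a union of vertex-disjoint paths. It uses up the allowance of every type with $x_\tau=o(n)$, and it passes through every vertex with poor expansion. We then complete $L$ to a Hamilton cycle, using rotations that never change the plan.

Rotations are due to P\'osa~\cite{Posa}, and combining them with sprinkled edges is standard. Covering problematic vertices by short paths is part of the argument in~\cite{AFG}. Our removal of non-expanding sets resembles the core construction of Anastos and Frieze~\cite{AF}. The main difficulty here is that the allowances $x_\tau$ have several orders of magnitude, and (B3) leaves almost no room at any of them. We deal with this by a greedy procedure in which the vertices with the rarest degree deficiencies choose their neighbours first.

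\subsection{Types and reservoirs}

We may assume that each type is {\em heavy} ($nP_\tau\to\infty$) or {\em light} ($nP_\tau=O(1)$), and is {\em major} ($x_\tau=\Omega(n)$) or {\em minor} ($x_\tau=o(n)$). We may also assume that each $n^2P_\tau$ is bounded or tends to infinity, and that the order of the $x_\tau$ is fixed. Every block meets a major type. By (B1) and (B2), the major types are heavy and lie in $T$. List the heavy types in $T$ as $\tau_1,\ldots,\tau_m$ with $x_{\tau_1}\ge\cdots\ge x_{\tau_m}$, the major ones being $\tau_1,\ldots,\tau_b$.

Fix $\rho>0$ such that $k\rho\le\alpha/2$ and $x_\tau\ge4\rho n$ for all major $\tau$, and let $\eta=\rho/10$. For the ordered pairs $(i,j)$ with $ij$ major, fix pairwise disjoint {\em reservoirs} $R_{ij}\subseteq V_i$ of size $\lfloor\rho n\rfloor$.

By (B2) and (B3) we can choose $\omega\to\infty$ so slowly that
\begin{equation}\label{omega}
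e^{5\omega}\le\min\Big\{\min_{\tau\text{ heavy}}nP_\tau,\ \min_{\tau\in T}x_\tau\Big\},\qquad
e^{\omega}\mu(S_{x_\tau})=o(x_\tau)\ \text{ for minor }\tau\in T.
\end{equation}

\subsection{Blue, red and green edges}

For $\tau\in\{\tau_1,\ldots,\tau_m\}$ let $\lambda_\tau=P_\tau-\omega/n$. Independently, give each pair of type $\tau$ a Poisson number of {\em blue} edges with mean $\lambda_\tau$. If $\tau=ii$, also give each vertex of $V_i$ a Poisson number of blue loops with mean $\lambda_\tau/2$. Let $G'$ be an independent block model with
\[
P'_\tau=1-(1-P_\tau)e^{\lambda_\tau}\ge 1-\frac{1-P_\tau}{1-\lambda_\tau}\ge\frac{\omega}{n}
\]
for these types, and $P'_\tau=P_\tau$ for the others. The simple graph underlying the union of $G'$ and the blue multigraph has the law of $G$, and we take it to be $G$.

A vertex is {\em pendant} if its blue degree is one. On the pairs of major type that avoid the pendant vertices, we may assume that $G'$ contains two independent random graphs, {\em red} and {\em green}, each with edge probability $\omega/(2n)$.

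\subsection{Two lemmas}

For a linear forest $L$ on $V$, let $W$ be the set of vertices with $L$-degree at most one. Let $R'_{ij}$ be the set of vertices of $R_{ij}$ with $L$-degree zero. We require the following.
\begin{enumerate}
\item[(L1)] $L$ has $o(n)$ edges, including exactly $x_\tau$ of each minor type $\tau$. No vertex of $W$ is pendant.
\item[(L2)] For each minor $\tau\in T$, some component of $L$ is a single edge of type $\tau$. No component has two edges with types outside $T$.
\item[(L3)] For each ordered pair $(i,j)$ with $ij$ major, every $A\subseteq W\cap V_j$ with $1\le|A|\le\eta n$ has at least $4|A|$ red neighbours in $R'_{ij}$.
\end{enumerate}
Here a red neighbour of $A$ is any vertex joined to a vertex of $A$ by a red edge.

\begin{lemma}\label{lem:forest}
There is a procedure, which does not look at the green graph, such that a.a.s.\ either $(*)$ fails or the procedure finds a linear forest $L\subseteq G$ satisfying (L1)--(L3).
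\end{lemma}

A Hamilton cycle of the complete graph on $V$ is {\em admissible} if it has plan $x$, contains $L$, and joins every vertex of each $R'_{ij}$ to two vertices of $V_j$. For a graph $\Gamma$, let $f(\Gamma)$ be the least number of edges outside $\Gamma$ in an admissible cycle.

\begin{lemma}\label{lem:close}
Suppose that $L$ satisfies (L1)--(L3).
\begin{enumerate}
\item[(a)] There is an admissible cycle.
\item[(b)] If $\Gamma$ contains $L$ and the red graph, and $f(\Gamma)>0$, then at least $\eta^2n^2/2$ pairs $uv\subseteq W$ of major type satisfy $f(\Gamma+uv)<f(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
Suppose that the procedure finds $L$. Let $\Gamma$ be the union of $L$ and the red graph, so that $f(\Gamma)\le n$. We may assume that the green graph contains $2n$ independent rounds, each with edge probability $\omega/(4n^2)$. Add these to $\Gamma$ one at a time. By Lemma~\ref{lem:close}(b), a round that starts with $f>0$ fails to decrease $f$ with probability at most $e^{-\eta^2\omega/8}=o(1)$. By Markov's inequality, a.a.s.\ fewer than $n$ rounds fail. Then $f$ reaches zero, and $G$ contains an admissible cycle.
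\end{proof}

\section{Proof of Lemma~\ref{lem:forest}: building the forest}

\subsection{Typical properties}

For $b\le r\le m$, let $B_r$ be the blue multigraph restricted to the types $\tau_1,\ldots,\tau_r$. Put
\[
t_r=\min_i\sum_{j:\,ij\in\{\tau_1,\ldots,\tau_r\}}(n_j-1)\lambda_{ij},\qquad \nu_r=nt_re^{-t_r}.
\]
Every degree in $B_r$ stochastically dominates a Poisson variable with mean $t_r$. By~\eqref{omega}, $t_m\ge\cdots\ge t_b=\Omega(e^{5\omega})$. We claim that
\begin{equation}\label{nu}
\nu_r=o(x_{\tau_{r+1}})\quad(b\le r<m),\qquad \nu_m=O(e^\omega).
\end{equation}
Take $S=S_y$ with $y=x_{\tau_{r+1}}$ if $r<m$, and $S=T$ if $r=m$. The heavy types in $S$ are among $\tau_1,\ldots,\tau_r$. So the block that attains $t_r$ has $\phi_i(S)\le t_r+\omega+O(1)$. Since $(1+t)e^{-t}$ is decreasing, $\nu_r=O(e^\omega\mu(S))$. Now~\eqref{omega} and (B3) give~\eqref{nu}.

A vertex is {\em $r$-small} if its degree in $B_r$ is less than $t_r/2$. A vertex that is $r$-small for some $r$ is {\em small}, and its {\em level} is the largest such $r$. Put
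\[
d_\tau=n\lambda_\tau,\qquad \gamma=\omega^{-1/3},\qquad \eps_0=4k^2\gamma,\qquad \eps_r=e^{-t_r/9}\quad(b\le r\le m).
\]

\begin{claim}
A.a.s.\ the following hold.
\begin{enumerate}
\item[(T1)] For each $\tau=ij\in\{\tau_1,\ldots,\tau_m\}$, each of $V_i$ and $V_j$ carries at least $\alpha^2nd_\tau/2$ blue half-edges of type $\tau$. The squares of the blue degrees of type $\tau$ sum to at most $4nd_\tau^2$.
\item[(T2)] No vertex has blue degree zero, and at most $e^{2\omega}$ vertices are pendant.
\item[(T3)] For each $r$, at most $\eps_rn/3$ vertices have level at least $r$.
\item[(T4)] For each major $ij$, any two disjoint sets of at least $\gamma n$ non-pendant vertices, one in $V_i$ and one in $V_j$, are joined by a red edge.
\end{enumerate}
\end{claim}

\begin{proof}
The first part of (T1) follows from Chebyshev's inequality. Each degree of type $\tau$ has mean at most $d_\tau$ and variance at most $2d_\tau$, and $d_\tau\to\infty$. So a.a.s.\ the squared deviations from the means sum to at most $nd_\tau^2$, which gives the second part.

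The expected counts in (T2) are at most $\nu_m/t_m=o(1)$ and $2\nu_m=O(e^\omega)$. A vertex is $r$-small with probability at most $e^{-t_r/8}$, so Markov's inequality gives (T3). Finally, (T4) fails with probability at most $k^24^n\exp(-\gamma^2\omega n/2)=o(1)$.
\end{proof}

The procedure stops if any of (T1)--(T4) fails. We will also use the following fact.
\begin{enumerate}
\item[(M)] Suppose that two disjoint sets of $\Omega(n)$ vertices are joined at random with edge probability $p$, where $n^2p\to\infty$. Then a.a.s.\ there is a matching between them of any given size $o(\min\{n,n^2p\})$.
\end{enumerate}
Indeed, scan the first set greedily. Until the matching is complete, each vertex is matched with conditional probability $\Omega(\min\{1,np\})$.

\subsection{The procedure}

Expose the blue degrees of each type. Given these, the blue multigraph is a configuration model~\cite{B80}. The half-edges of type $ij$ in $V_i$ are paired uniformly with those in $V_j$ (with each other if $i=j$), independently for different types. We reveal the pairings as we need them.

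Initially $L$ is empty and all vertices are {\em untouched}. To {\em process} a vertex $v$, mark it as touched and examine all its blue half-edges in turn, in the order $\tau_1,\ldots,\tau_m$ of their types. For each one, reveal its partner if this is not yet known, and let $w$ be the vertex of the partner.
\begin{itemize}
\item If $w$ is touched, the half-edge is {\em lost}.
\item If $w$ is untouched and $v$ has $L$-degree less than two, add $vw$ to $L$ and mark $w$ as touched.
\end{itemize}
Processing a vertex touches at most three vertices. It keeps $L$ a linear forest, and never joins two nontrivial components.

\medskip\noindent{\bf Stage 1.} Process the small vertices in decreasing order of level. By (T3), at most $\eps_rn$ vertices are touched once those of level at least $r$ have been processed.

Every pendant vertex is $m$-small. Stop if the half-edge of some pendant vertex is lost. Otherwise each pendant vertex was untouched when its turn came, and is now an end of a path of $L$. Each path contains only one vertex that was untouched when its turn came, so these paths are distinct.

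\medskip\noindent{\bf Stage 2.} Expose the edges of $G'$ at pendant vertices, and all edges with types outside $T$. If a pendant vertex $v$ has a $G'$-neighbour in $V_j$, let $w(v,j)$ be a uniformly random such neighbour. Let $U$ consist of the touched vertices and all the $w(v,j)$. Stop unless the following hold.
\begin{enumerate}
\item[(a)] The vertices $w(v,j)$ are distinct and untouched.
\item[(b)] The edges whose types satisfy $n^2P_\tau=O(1)$ form a matching that avoids $U$.
\item[(c)] That matching can be extended, still avoiding $U$, by $x_\tau$ edges of each type $\tau\notin T$ with $n^2P_\tau\to\infty$.
\end{enumerate}
These hold a.a.s., because $G'$ is independent of Stage 1. Each $w(v,j)$ is uniform in $V_j\setminus\{v\}$, and two of them coincide at an untouched vertex with probability $O(1/n)$. So (a) fails with probability $O(e^{2\omega}\eps_b+e^{4\omega}/n)=o(1)$. The set $U$ has size $o(n)$ and is independent of the $G'$-edges that avoid the pendant vertices. A first moment bound gives (b), and (M) gives (c).

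If $(*)$ holds, there is a set $N$, with exactly $x_\tau$ edges of each type $\tau\notin T$, such that every pendant vertex lies on an edge of $N$ or on an edge of $G'$ with type in $T$. The existence of such a set depends only on what has been exposed. Stop if there is none. Otherwise fix one and enlarge $L$ as follows, marking the ends of all added edges as touched.
\begin{enumerate}
\item[(i)] If a pendant vertex $v\in V_i$ has a $G'$-edge of a type $ij\in T$, add $vw(v,j)$ for one such $j$.
\item[(ii)] Add a maximal matching of edges of $N$ among the remaining pendant vertices.
\item[(iii)] For each pendant vertex $v\in V_i$ still left, choose an edge of $N$ at $v$. If its type is $ij$, add $vw(v,j)$. By the maximality in (ii), the chosen edges of $N$ are distinct.
\item[(iv)] So far $L$ has at most $x_\tau$ edges of each type $\tau\notin T$. Bring this number to exactly $x_\tau$ with edges from (b) and (c).
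\end{enumerate}
Now $L$ is a linear forest in which every pendant vertex has degree two. Each component contains at most one edge added in Stage 2.

\medskip\noindent{\bf Stage 3.} Repeat the following for as long as possible. Find an ordered pair $(i,j)$ with $ij$ major, and a set $A\subseteq V_j$ of unprocessed vertices with $1\le|A|\le\eta n$, such that $A$ has fewer than $4|A|$ untouched red neighbours in $R_{ij}$. Process the vertices of $A$.

\begin{claim}\label{cl:few}
At most $\eps_0n$ vertices are touched by the end of Stage 3.
\end{claim}

\begin{proof}
Stages 1 and 2 touch at most $\eps_bn+e^{2\omega}+O(1)=o(\gamma n)$ vertices. So it is enough to show that, for each $(i,j)$, the union $A^*$ of the sets selected for $(i,j)$ always has size less than $\gamma n$. Consider the first selection that violates this, before its vertices are processed. At that moment at most $\eps_0n$ vertices are touched, and $\gamma n\le|A^*|\le(\gamma+\eta)n$.

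A vertex that is untouched now was untouched at every earlier selection. Hence $A^*$ has fewer than $4|A^*|$ untouched red neighbours in $R_{ij}$. At least
\[
\lfloor\rho n\rfloor-\eps_0n-5(\gamma+\eta)n\ge\rho n/3
\]
vertices of $R_{ij}\setminus A^*$ are therefore untouched and have no red neighbour in $A^*$. This contradicts (T4).
\end{proof}

\subsection{Completing the proof}

The next lemma is proved in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:lost}
There is a constant $\eps_*>0$ with the following property. Condition on the blue degrees and the red graph, and assume (T1). Let $F$ be a set of $D\ge1$ blue half-edges at a vertex $v$, and let $\eps\le\eps_*$. With probability at most $\eps^{D/7}$, the vertex $v$ is processed, at most $\eps n$ vertices are touched when its processing ends, and at least $\max\{1,D-1\}$ half-edges of $F$ are lost.
\end{lemma}

Call a processed vertex {\em $r$-stuck} if it has degree $D\ge1$ in $B_r$ and at least $\max\{1,D-1\}$ of these half-edges are lost.

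\begin{claim}\label{cl:stuck}
The expected number of $r$-stuck vertices is at most $ne^{-1.01t_r}$.
\end{claim}

\begin{proof}
Let $v$ have degree $D\ge 1$ in $B_r$. If $D\ge t_r/2$, then Claim~\ref{cl:few} and Lemma~\ref{lem:lost} show that $v$ is $r$-stuck with conditional probability at most $\eps_0^{t_r/14}\le e^{-2t_r}$. If $D<t_r/2$, then $v$ has level at least $r$, and the conditional probability is at most $\eps_r^{D/7}=e^{-Dt_r/63}$. This is at most $e^{-2t_r}$ when $D\ge126$. Also $\pr(D<126)=O(t_r^{125}e^{-t_r})$. Altogether, $v$ is $r$-stuck with probability at most
\[
e^{-2t_r}+O(t_r^{125})e^{-64t_r/63}\le e^{-1.01t_r}.\qedhere
\]
\end{proof}

By~\eqref{nu}, $ne^{-1.01t_m}=O(e^{\omega-0.01t_m})=o(1)$, so a.a.s.\ no vertex is $m$-stuck. In that case the procedure does not stop in Stage 1, and every processed vertex has $L$-degree two after Stage 3. Thus $W$ is the set of unprocessed vertices, and $R'_{ij}$ is the untouched part of $R_{ij}$. The end of Stage 3 gives (L3).

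Let $b\le r<m$. A processed vertex that has degree at least two in $B_r$ and is not $r$-stuck reaches $L$-degree two before examining any half-edge of type $\tau_{r+1}$. The expected number of other processed vertices is at most $2\nu_r+ne^{-1.01t_r}=o(x_{\tau_{r+1}})$, by Claim~\ref{cl:stuck} and~\eqref{nu}. Each of them adds at most two edges. Stage 2 adds at most $e^{2\omega}=o(x_\tau)$ edges of any type $\tau\in T$. Therefore a.a.s.\ $L$ has fewer than $x_\tau$ edges of every minor type $\tau\in T$.

\medskip\noindent{\bf Stage 4.} For each minor $\tau\in T$, bring the number of edges of type $\tau$ in $L$ to exactly $x_\tau$. Do this by adding disjoint edges of $G'$ between untouched vertices outside the reservoirs. Every block has $\Omega(n)$ such vertices, the relevant pairs are unexposed, and $x_\tau=o(\min\{n,n^2P'_\tau\})$. So (M) shows that this is a.a.s.\ possible.

Stage 4 changes neither $W$ nor any $R'_{ij}$, and it adds at least one edge of each minor type in $T$. Hence (L1)--(L3) hold. \qed

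\section{Proof of Lemma~\ref{lem:close}: closing the cycle}

\subsection{An admissible cycle exists}

For major $\tau$, let $x'_\tau$ be $x_\tau$ minus the number of edges of type $\tau$ in $L$. Then $x'_\tau>3\rho n$. A {\em completion} is a 2-regular multigraph, with loops allowed, obtained from $L$ by adding $x'_\tau$ {\em new} edges of each major type $\tau$, so that every new edge at a vertex of $R'_{ij}$ leads to $V_j$.

Completions exist. Give each vertex $v$ exactly $2-d_L(v)$ stubs. By (L1), the number of stubs in $V_i$ is $2x'_{ii}+\sum_{j\ne i}x'_{ij}$, where minor types count as zero. Label $x'_{ij}$ of them by $j$ (twice as many if $j=i$), including all the at most $2\rho n$ stubs in $R'_{ij}$. Then pair the stubs in $V_i$ labelled $j$ with the stubs in $V_j$ labelled $i$.

Take a completion with the fewest cycles. Suppose that $uv$ and $u'v'$ are new edges on different cycles, with $u,u'\in V_i$. Replacing them by $uv'$ and $u'v$ merges the two cycles and preserves the number of edges of each type. The result is a completion if $v$ and $v'$ lie in the same block. It is also a completion if $u$ and $u'$ lie outside all the sets $R'_{ij}$.

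By the first case, all new edges of one type lie on one cycle. Since $x'_{ij}>2|R'_{ij}|$, each major type $ij$ has a new edge with an end in $V_i$ outside those sets. By the second case, all new edges meeting $V_i$ therefore lie on one cycle $C_i$. In particular, a path of $L$ with an end in $V_i$ lies on $C_i$.

If $ij$ is major, then $C_i=C_j$. If $ij\in T$ is minor, the single edge given by (L2) shows that $C_i=C_j$. Now suppose that $ij\notin T$ and $x_{ij}>0$, and take a path of $L$ containing an edge of type $ij$. All its other edges have types in $T$. So its ends lie in blocks $V_{i'}$ and $V_{j'}$ with $C_i=C_{i'}=C_{j'}=C_j$.

The support of $x$ is connected, so all the $C_i$ coincide. Every cycle contains a new edge, because $L$ is a forest. Hence the completion is a single cycle, and it is admissible. This proves (a).

\subsection{Rotations}

Take an admissible cycle with $f(\Gamma)$ edges outside $\Gamma$, and delete one of these edges. It is not in $L$, so its type $ij$ is major. Call a Hamilton path $Q$ with ends $y\in V_i$ and $z\in V_j$ {\em good} if $Q\supseteq L$, the cycle $Q+yz$ is admissible, and $Q$ has fewer than $f(\Gamma)$ edges outside $\Gamma$. The deletion gives a good path $Q_0$. The ends of any good path lie in $W$ and satisfy $yz\notin\Gamma$ and $f(\Gamma+yz)<f(\Gamma)$.

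Let $Q$ be good, and let $yw$ be a red edge outside $Q$ with $w\in R'_{ji}$. Then $w\ne z$, and both neighbours of $w$ on $Q$ lie in $V_i$. Let $w^+$ be the one nearer to $y$. The {\em rotation} $Q'=Q+yw-ww^+$ is a Hamilton path with ends $w^+$ and $z$. It contains $L$, because $w$ has $L$-degree zero. The cycle $Q'+w^+z$ arises from $Q+yz$ by replacing $yz,w^+w$ with $yw,w^+z$. This changes neither the plan nor the blocks in which any vertex has its neighbours. So $Q'$ is good.

Let $Y\subseteq W\cap V_i$ be the set of ends obtainable from $Q_0$ by such rotations, with $z$ fixed. Suppose that $w\in R'_{ji}$ has a red neighbour $y\in Y$. We claim that $w$ or one of its neighbours on $Q_0$ lies in $Y$. If not, then no rotation deletes an edge at $w$, since one vertex of each deleted edge becomes an end. So $w$ has its original neighbours on a path ending at $y$. Rotating with $yw$ puts one of them in $Y$, a contradiction.

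Thus $Y$ has at most $3|Y|$ red neighbours in $R'_{ji}$, and (L3) gives $|Y|>\eta n$. For each $y\in Y$, take a good path ending at $y$ and repeat the argument with $y$ fixed, using $R'_{ij}$. This gives more than $\eta n$ choices for the other end. So at least $\eta^2n^2/2$ pairs are the ends of good paths, which proves (b). \qed

\section{Proof of Theorem~\ref{thm:main} and the corollaries}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $\Lambda^*\to0$, and take a plan $x$ of minimum load. We may assume that each $x_\tau$ is constant or tends to infinity. Let $T$ consist of the types of the second kind. Then (B1)--(B3) hold, and $\mu(T)=o(1)$ because $T=S_y$ for a constant $y$. By Lemma~\ref{lem:deg}, a.a.s.\ $\delta(G_T)\ge2$. Every type with $x_\tau>0$ has $n^2P_\tau\to\infty$, so a.a.s.\ $G$ has at least $x_\tau$ edges of each type $\tau\notin T$. Hence $(*)$ holds a.a.s., and Theorem~\ref{thm:plan} applies.

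Suppose that $\Lambda^*\to\infty$, and choose $\omega\to\infty$ with $\omega<\Lambda^*$. By Markov's inequality, a.a.s.\ $G$ has at most $\omega n^2P_\tau$ edges of each type $\tau$. By Lemma~\ref{lem:deg}(b), a.a.s.\ for every $S$ with $\mu(S)>\omega$, the graph $G_S$ has at least $\mu(S)/2$ vertices of degree at most one.

Assume these events, and suppose that $G$ has a Hamilton cycle with plan $x$. Every vertex of degree at most one in $G_{S_y}$ lies on an edge of the cycle whose type is outside $S_y$. There are at most $k^2y$ such edges, so $\mu(S_y)\le\max\{\omega,4k^2y\}$. Therefore $\Lambda(x)\le\max\{\omega,4k^2\}<\Lambda^*$, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:hall}}

By Lemma~\ref{lem:deg}(b) we may assume that $\mu=O(1)$. We may also assume that each type is heavy or light, and that each $n^2P_\tau$ is bounded or tends to infinity. Enlarging $H$ preserves (H1), so let $H$ consist of all the heavy types. Let $T=\{\tau:n^2P_\tau\to\infty\}$.

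For a small constant $\sigma>0$, put $w_\tau=2\lfloor\sigma n\rfloor$ on $H$, $w_\tau=2\lfloor(n^2P_\tau)^{1/2}\rfloor$ on $T\setminus H$, and $w_\tau=0$ elsewhere. Let $n'_i=n_i-w_{ii}-\frac12\sum_{j\ne i}w_{ij}$. By (H1),
\[
\sum_{j\in H(I)}n'_j\ge\sum_{i\in I}n'_i
\]
whenever $I\cap H(I)=\emptyset$. The inequality extends to every $I$: apply it to $I_0=I\setminus H(I)$, and note that $H(I)$ contains the disjoint sets $H(I_0)$ and $I\setminus I_0$.

Take a set with $n'_i$ elements in block $i$. By Hall's theorem, it has a permutation $\pi$ such that every pair $(v,\pi(v))$ has its type in $H$. Let $x_\tau$ be $w_\tau$ plus the number of these pairs of type $\tau$. Then $x$ has support $T$, and it is a plan by (H2).

Conditions (B1) and (B2) are immediate. Light types contribute $O(1)$ to each $\phi_i$, so $\mu(S_y)\le\mu(H)=O(1)$ for $y=o(n)$. Types outside $T$ contribute $o(1)$, so $\mu(T)=\mu+o(1)$. Thus (B3) holds. By Theorem~\ref{thm:plan} with $N=\emptyset$, a.a.s.\ $\delta(G_T)\ge2$ implies $G\in\ham$. By Lemma~\ref{lem:deg}(a), the events $\delta(G_T)\ge2$ and $\delta(G)\ge2$ both have probability $e^{-\mu}+o(1)$. \qed

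\subsection{Proof of Corollary~\ref{cor:hit}}

We compare the stopped process with the graph at a fixed time. For an earlier reduction of a hitting time theorem to a static statement, see Kahn~\cite{K}.

Fix $K>1$, let $t$ be the time at which $\mu=K$, and let $G$ be the graph at that time. Some block has $\phi_i\le(1+o(1))\log n$ at time $t_*$, so $\mu\to\infty$ at time $t_*/2$. Hence $t_*/2\le t\le t_*$, and Corollary~\ref{cor:hall} applies to $G$.

Let $X$ be the set of vertices of degree one in $G$. For $v\in X$, let $f_v$ be the next edge to arrive at $v$, and let $G^*=G+\{f_v:v\in X\}$. With probability $1-e^{-K}+o(1)$ we have $X\ne\emptyset$. In that case all edges of $G^*$ are present when the minimum degree reaches two. As $K$ is arbitrary, it suffices to show that $G^*$ is a.a.s.\ Hamiltonian.

Let $\mathcal E$ be the event that $\delta(G)\ge1$, that $|X|\le\log n$, and that no $f_v$ has both ends in $X$. It holds a.a.s., since any one pair carries a fraction $O(1/n)$ of the total rate at $v$. Let $h_v$ be the total rate of the absent pairs from $v\in X\cap V_i$ to $V\setminus X$. On $\mathcal E$ we have $th_v\ge(1-o(1))\phi_i\ge\frac12\log n$.

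Fix a graph $g$ with $\delta(g)\ge2$, having $z(g)$ vertices of degree two. On $\mathcal E\cap\{G^*=g\}$, the set $X$ consists of some of these vertices, and each $f_v$ is one of the two edges of $g$ at $v$. Fix these choices, and write $a(f_v)$ for the rate of $f_v$. Since $(1-P_\tau)/P_\tau\le1/(ta_\tau)$, this outcome has probability at most
\[
\pr(G=g)\prod_{v\in X}\frac1{t\,a(f_v)}\cdot\frac{a(f_v)}{h_v}\le\pr(G=g)\left(\frac2{\log n}\right)^{|X|}.
\]
Summing over the choices gives $\pr(\mathcal E,\,G^*=g)\le(1+4/\log n)^{z(g)}\pr(G=g)$. By Lemma~\ref{lem:deg}(a), $\ex z(G^*)=O(\log n)$. So for every fixed $M$,
\[
\pr(G^*\notin\ham)\le O(1/M)+e^{4M}\pr(\delta(G)\ge2,\ G\notin\ham)+o(1).
\]
The middle term is $o(1)$ by Corollary~\ref{cor:hall}. Letting $M\to\infty$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:pq}}

Here $\mu=\sum_ie^{-c_i}+o(1)$. If $np\to\infty$ or $s=\Omega(n)$, then Corollary~\ref{cor:hall} applies. So assume that $p=O(1/n)$ and $0\le s=o(n)$. Then $k\ge2$ and $q=\Theta(\log n/n)$. Let $T_0=\{1j:j\ge2\}$. Every plan satisfies
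\begin{equation}\label{balance}
\sum_{2\le i\le j}x_{ij}=x_{11}+s.
\end{equation}
Conversely, any nonnegative integers of size $o(n)$ on the types outside $T_0$ that satisfy~\eqref{balance} extend uniquely to a plan. The types in $T_0$ are then major. For $j\ge2$ we have $\phi_j(T_0)=\phi_1(T_0)-sq$, so $\mu(T_0)=O(e^{sq})$.

For (a), we may assume that $n^2p$ tends to infinity or is bounded. Let $w=\lfloor(n^2p)^{1/2}\rfloor$ in the first case and $w=0$ in the second. If $k=2$, then $s=0$, and we take $x_{11}=x_{22}=w$. If $k\ge3$, take $x_{11}=kw$ and $x_{ii}=w$ for $i\ge2$, and share $s+w$ as evenly as possible among the types $ij$ with $2\le i<j$. Conditions (B1) and (B2) hold with $T=\{\tau:n^2P_\tau\to\infty\}$, and $\mu(T)=\mu+o(1)$.

Let $y\to\infty$ with $y=o(n)$. If $S_y$ contains every type $ij$ with $i\ne j$, then $\mu(S_y)=O(1)$. Otherwise $y=\Omega(s)$, and $\mu(S_y)=O(e^{sq})=o(y)$, because $e^{sq}$ is $O(1)$ for $s\le n/\log n$ and is always $n^{o(1)}$. So (B3) holds, and we conclude as in Corollary~\ref{cor:hall}.

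For (b), we have $c_j\to\infty$ for $j\ge2$, so $c_1=O(1)$. Let $Z_1$ and $Z$ count the vertices of degree one in $G_{T_0}$ inside and outside $V_1$, and let $Y$ count the edges inside $V_1$. By Lemma~\ref{lem:deg}(a), these are asymptotically independent Poisson variables with means $e^{-c_1}$, $e^{-c_1}$ and $n^2p/8$. The following hold a.a.s.: $G_{T_0}$ has no isolated vertex; no edge inside $V_1$ meets a vertex counted by $Z_1$; the vertices counted by $Z$ are pairwise non-adjacent and each has a neighbour outside $V_1$; and there are at least $Y+s$ edges of type $23$.

By~\eqref{balance}, a Hamilton cycle then requires $Z_1=0$ and $Z\le Y+s$. Conversely, suppose that these two conditions hold. Let $N$ consist of the $Y$ edges inside $V_1$, together with $Y+s$ edges outside $V_1$ that cover the vertices counted by $Z$. Then $(*)$ holds with $T=T_0$ for the plan determined by $N$. For each fixed $M$, only boundedly many plans arise with $Y\le M$, and each satisfies (B1)--(B3). Apply Theorem~\ref{thm:plan} to these plans, and let $M\to\infty$. \qed

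\section{Proof of Lemma~\ref{lem:lost}}\label{sec:technical}

Condition further on $G'$ and on the choices $w(v,j)$. Every decision of the procedure is then determined by the blue pairs revealed so far. A {\em step} reveals the partner of an unpaired half-edge. This partner is uniform among the eligible unpaired half-edges. We consider only the steps made while at most $\eps n$ vertices are touched.

By (T1) and the Cauchy--Schwarz inequality, any $\eps n$ vertices carry at most $2\sqrt\eps\,nd_\tau$ half-edges of type $\tau$. Every step starts at a touched vertex, so there are at most $2\sqrt\eps\,nd_\tau$ steps of type $\tau$. If $\eps_*$ is small enough, the number of eligible partners in each of them is at least
\[
\alpha^2nd_\tau/2-4\sqrt\eps\,nd_\tau-1\ge\alpha^2nd_\tau/4.
\]

Call a step {\em bad} if the partner belongs to $F$, or if the examined half-edge belongs to $F$ and the partner lies at a touched vertex. For each half-edge of $F$, the conditional probabilities that it is chosen as the partner sum, over all steps, to at most $8\sqrt\eps/\alpha^2$. When it is itself examined, its partner lies at a touched vertex with conditional probability at most $8\sqrt\eps/\alpha^2$. So the conditional probabilities that the steps are bad always sum to at most $h=16\sqrt\eps D/\alpha^2$.

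Let $\xi$ be the number of bad steps. A step that is bad with conditional probability $\beta$ multiplies $z^{\xi}$ by a factor with conditional mean $1+(z-1)\beta\le e^{(z-1)\beta}$. Hence $\ex z^\xi\le e^{(z-1)h}$ for every $z\ge1$.

On the event in the lemma, every lost half-edge of $F$ is paired in a bad step. A step pairs two half-edges, so $\xi\ge\lceil\max\{1,D-1\}/2\rceil\ge D/3$. Taking $z=D/(3h)$ gives
\[
\pr(\xi\ge D/3)\le\left(\frac{3eh}{D}\right)^{D/3}=\left(\frac{48e\sqrt\eps}{\alpha^2}\right)^{D/3}\le\eps^{D/7},
\]
provided that $\eps_*$ is small enough. \qed

\section{Conclusion}

For a fixed number of blocks of linear size, the load $\Lambda^*$ determines the Hamiltonicity threshold for every matrix $P$. Inside the window $\Lambda^*=\Theta(1)$ we have found the limiting probability only in situations governed by Theorem~\ref{thm:plan}. It remains open when an unbounded allowance $x_\tau$ is comparable with the number of edges of that type, or with the number of vertices that need them. Blocks of sublinear size and a growing number of blocks also remain to be treated.

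\end{document}
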